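\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue, urlcolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
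\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The embedding class of Einstein spaces]{The embedding class of vacuum spacetimes\\ and Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local isometric immersions of Einstein spaces into flat spaces of arbitrary signature.
We prove that a generic analytic vacuum spacetime has embedding class six, so that ten dimensions are needed however many of them are timelike.
More generally, we show that the generic embedding class of an Einstein metric of dimension $n \geq 4$ and any signature is $n(n - 1)/2$.
The same lower bound holds for every ambient metric with rational coefficients, including those of de Sitter and anti-de Sitter space.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
The \emph{embedding class} of a pseudo-Riemannian metric of dimension $n$ is the least $p$ for which it has a smooth local isometric immersion into a flat space of dimension $n + p$.
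The signature of the flat space may be chosen freely.
By the theorem of Janet and Cartan \cite{janet, cartan}, extended to indefinite metrics by Friedman \cite{friedman}, every analytic metric has class at most $n(n - 1)/2$.
For unrestricted metrics this bound is sharp, as one sees by counting Taylor coefficients \cite{gromov-rokhlin}: a metric consists of $n(n + 1)/2$ arbitrary functions of $n$ variables, and these cannot be produced from fewer functions.

The count is of little use for metrics that satisfy a differential equation.
Moreover the freedom in the signature can make the class very small.
For instance, the map
\begin{equation}
\label{eq:light-cone}
x \mapsto e^{\varphi(x)} \left( x, \tfrac{1}{2}(1 - |x|^2), \tfrac{1}{2}(1 + |x|^2) \right) \in \bbR^{n + 1, 1}
\end{equation}
induces the metric $e^{2 \varphi} dx^2$.
Hence conformally flat metrics have class at most two \cite{brinkmann}, although they depend on an arbitrary function of $n$ variables.

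\subsection*{Einstein spaces}
We consider the solutions of $\Ric(g) = \lambda g$, which up to diffeomorphism depend only on functions of $n - 1$ variables.
The problem of finding their embedding class goes back to Kasner, who showed in 1921 that no vacuum spacetime has class one and that the Schwarzschild metric has class two \cite{kasner1, kasner2}.
It has a large literature, surveyed in \cite{goenner, exact-solutions, pavsic-tapia}.
It also bears on the proposal of Regge and Teitelboim \cite{regge-teitelboim} to take an immersion into ten-dimensional flat space as the basic variable of gravity.

Much of this work concerns small classes or particular metrics.
Vacuum spacetimes of class two are studied in \cite{collinson, van-den-bergh, barnes}, and immersions of the Kerr metric in \cite{kuzeev, markov-sheykin}.
Counting Taylor coefficients along a hypersurface gives the lower bound $n(n - 3)/2$ for the generic class, which for $n = 4$ is just Kasner's bound.
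We are not aware of a vacuum spacetime previously shown to have class greater than three.

\subsection*{Results}
We show that the Einstein equation allows no saving in the dimension of the ambient space, whatever its signature.

\begin{theorem*}
Fix $n \geq 4$, a signature and $\lambda \in \bbR$.
A generic analytic germ of a solution of $\Ric(g) = \lambda g$ has embedding class exactly $n(n - 1)/2$.
In particular, there are vacuum spacetimes of embedding class six.
\end{theorem*}

Here generic means that a jet of fixed finite order lies in a dense open subset of the Einstein jets.
The lower bound is a special case of the following result, which also allows curved ambient spaces.

\begin{theorem*}
Let $n \geq 4$, and let $G$ be a metric with rational coefficients, of any signature and of dimension less than $n(n + 1)/2$.
Then the $n$-dimensional solutions of $\Ric(g) = \lambda g$ that are induced from $G$ satisfy a polynomial differential equation which does not follow from the Einstein equation.
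\end{theorem*}

The proof is algebraic and takes place over the complex numbers.
If there is no such equation, we obtain a differential field containing a generic Einstein metric and an immersion which induces it.
We study the variations of this immersion through the module of K\"ahler differentials, a method due to Johnson \cite{johnson}.
The main object is the restriction of the second fundamental form to a hyperplane.
This is the usual symbol of the isometric immersion problem, see \cite{bbg, bgy}, and we consider it along \emph{null} hyperplanes.

When this symbol is as injective as possible, normal variations must produce every polarization of a gravitational wave.
Differentiating this property then forces the normal variations to vanish to leading order, which is a contradiction.
The harder case is when the symbol has an additional kernel.
Since the normal space is indefinite, null directions in this kernel may dominate the variation of the immersion and hide its other components.
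We treat this case by a count on a hypersurface which does not depend on the orders of these components.
It shows that there is room for at most $2n - 2$ relations of a certain kind, while the kernel provides at least $2n - 1$.
Dimension four requires a separate short argument.

\subsection*{Organization}
In Section~\ref{sec:preliminaries} we fix our conventions and recall some facts on Einstein jets and filtered modules.
In Section~\ref{sec:generic} we construct the generic immersion.
In Section~\ref{sec:polarizations} we compare its normal variations with gravitational waves, and in Section~\ref{sec:relations} we derive the relations which they satisfy.
In Section~\ref{sec:cauchy} we bound the number of these relations.
The main theorems are proved in Section~\ref{sec:class}.
Appendix~\ref{sec:jets} contains a proof of formal integrability, and Appendix~\ref{sec:linear-algebra} two lemmas on spaces of quadratic forms.

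\section{Preliminaries}
\label{sec:preliminaries}

In this section we collect the standard facts that we need about the Einstein equation and about modules over rings of differential operators.
Throughout the paper we fix $n \geq 4$ and $\lambda \in \bbR$, and we write $s := n(n - 1)/2$.

\subsection{Symbol of the Einstein equation}

Let $V$ be an $n$-dimensional vector space over an algebraically closed field of characteristic zero, with a non-degenerate symmetric form $g$.
For $\xi, \eta \in V^*$ we write $\xi \odot \eta := \xi \otimes \eta + \eta \otimes \xi$ and $Q(\xi) := g^{-1}(\xi, \xi)$.
We denote by $\xi^\sharp$ the vector corresponding to $\xi$.

The polynomial $Q$ is irreducible, and its zero set is the \emph{null cone}.
A statement holds for \emph{general null} $\zeta$ if it holds on a non-empty Zariski open subset of this cone.

The symbol of the linearized Ricci tensor acts on $H \in S^2 V^*$ by
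\[
E(\xi) H := \tfrac{1}{2} \left( \xi \odot \beta(\xi) H - Q(\xi) H \right), \quad
\beta(\xi) H := H(\xi^\sharp, \cdot) - \tfrac{1}{2} (\tr H) \xi.
\]
We have $E(\xi)(\xi \odot \eta) = 0$ for all $\xi$ and $\eta$.

For a non-zero null $\zeta$ we write $Z_\zeta := \ker \beta(\zeta)$, which is annihilated by $E(\zeta)$.
We define the space of \emph{polarizations} $T_\zeta$ to consist of the symmetric forms on $\ker \zeta$ which descend to traceless forms on $\ker \zeta / \langle \zeta^\sharp \rangle$.
Its dimension is $n(n - 3)/2 \geq 2$.
Writing the condition $\beta(\zeta) H = 0$ in a null frame, we find that
\begin{equation}
\label{eq:waves}
H \in Z_\zeta \iff H|_{\ker \zeta} \in T_\zeta.
\end{equation}

\subsection{Einstein jets}

Let $\cE_k$ be the variety of $k$-jets at the origin of complex metrics in $n$ variables which satisfy $\Ric(g) - \lambda g = O(|x|^{k - 1})$.
For $k \leq 1$ the only condition is $\det g(0) \neq 0$.
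The following is the formal integrability of the Einstein equation, see \cite{gasqui}.
We include a proof in Appendix~\ref{sec:jets}.

\begin{proposition}
\label{prop:jets}
The projection $\cE_k \to \cE_{k - 1}$ is a surjective affine bundle defined over $\bbR$.
Its fibres are modelled on the homogeneous polynomial tensors of degree $k$ annihilated by $E(\partial)$, where $E$ is formed with $g(0)$.
\end{proposition}

In particular $\cE_k$ is smooth and irreducible, so any non-empty Euclidean open set of real points is Zariski dense.
By \cite[Theorem 9.1]{goldschmidt}, every finite jet of a formal solution of an analytic formally integrable system is the jet of an analytic solution.
Hence every real point of $\cE_k$ is the jet of an analytic Einstein metric.

\subsection{Filtered modules}

Let $K$ be a field with commuting derivations $\partial_1, \ldots, \partial_n$, and let $\cD := K[\partial_1, \ldots, \partial_n]$ be its ring of differential operators.
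This is an Ore domain, filtered by order, with $\gr \cD = K[\xi]$.
We refer to \cite{bjork} for the general theory.

Suppose that a $\cD$-module $M$ is generated by finitely many elements $\omega_i$ with assigned integer weights $k_i$.
We filter it by $M_k := \sum_i \cD_{k - k_i} \omega_i$.
Then $\gr M$ is a finitely generated $K[\xi]$-module.
The class in $M_k / M_{k - 1}$ of an element $\omega$ of weight $k$ is its \emph{symbol} $[\omega]$, which may be zero.

Taking the top order part of a linear relation gives the following fact.

\begin{lemma}
\label{lem:independence}
Elements whose symbols are linearly independent over $K[\xi]$ are linearly independent over $\cD$.
The same holds for $K[\xi_1, \ldots, \xi_{n - 1}]$ and $K[\partial_1, \ldots, \partial_{n - 1}]$.
\end{lemma}

We also need a consequence of the Artin--Rees property.

\begin{lemma}
\label{lem:artin-rees}
Let $M' \subset M$ be $\cD$-modules, each filtered as above, such that $M'_k \subset M_k$ for all $k$.
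Let $\fq \subset K[\xi]$ be a homogeneous prime ideal.
If the map $(\gr M')_\fq \to (\gr M)_\fq$ is surjective, then it is injective.
\end{lemma}

\begin{proof}
The graded module of the filtration $M' \cap M_k$ is a submodule of $\gr M$, so it is finitely generated.
Lifting a finite set of generators, we find $c \geq 0$ such that $M' \cap M_k \subset M'_{k + c}$ for all $k$.

By assumption there is a homogeneous $a \notin \fq$, say of degree $e$, which annihilates the cokernel of $\gr M' \to \gr M$.
Let $\omega \in M'_k \cap M_{k - j}$ with $j \geq 1$.
Then there is $\omega_1 \in M'_{k + e - j}$ such that
\[
a(\partial) \omega - \omega_1 \in M'_{k + e} \cap M_{k + e - j - 1}.
\]
The symbol of this element in $\gr M'$ is $a [\omega]$.

A homogeneous element of the kernel is represented by such an $\omega$ with $j = 1$.
After $c$ steps we reach $j = c + 1$, where the symbol in $\gr M'$ vanishes by the choice of $c$.
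Hence $a^c$ annihilates the kernel.
\end{proof}

\section{The generic immersion}
\label{sec:generic}

In this section we reduce the main theorem to a statement about differential fields, and we introduce the module of variations.

\subsection{Reduction to a differential field}

We work with the following ambient spaces.

\begin{definition}
A pseudo-Riemannian metric $G$ on an open subset of $\bbR^m$ is \emph{rational} if its coefficients and $1 / \det G$ belong to $\bbR[y_1, \ldots, y_m, 1/d]$, for some polynomial $d$ without zeros on this subset.
\end{definition}

Every metric of constant curvature is locally of this form.
We fix a rational metric $G$ and write $p := m - n$.

\begin{definition}
A \emph{generic immersion} consists of an algebraically closed field $K \supset \bbC$, commuting $\bbC$-linear derivations $\partial_1, \ldots, \partial_n$ of $K$, and $f \in K^m$ with $d(f) \neq 0$, subject to the following condition.
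The elements
\[
g_{i j} := G(f)(\partial_i f, \partial_j f)
\]
and their derivatives of order at most $k$ form a generic point of $\cE_k$ over $\bbC$, for every $k$.
\end{definition}

\begin{proposition}
\label{prop:reduction}
Suppose that there is no generic immersion.
Then there are integers $k, r$ and a real polynomial $P$ on $k$-jets of metrics, not identically zero on $\cE_k$, with the following property.
If $g$ is a smooth solution of $\Ric(g) = \lambda g$ on an open subset of $\bbR^n$, and $g = f^* G$ for a map $f$ of class $C^r$, then $P(j^k g) = 0$ everywhere.
\end{proposition}

\begin{proof}
Let $\mathcal{A}$ be the ring of complex polynomials in the symbols $\partial^\alpha g_{i j}$, with $\det g$ inverted.
Let $I \subset \mathcal{A}$ be the union of the ideals of the varieties $\cE_k$.
It is prime by Proposition~\ref{prop:jets}.
It is also a differential ideal, being the radical of the differential ideal generated by $\Ric(g) - \lambda g$.

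Let $\mathcal{B}$ be the ring of complex polynomials in the components of the symbols $\partial^\alpha f$, with $d(f)$ and $\det(f^* G)$ inverted.
The formula $g = f^* G$ defines a homomorphism $\phi: \mathcal{A} \to \mathcal{B}$ of differential rings.

Suppose that the differential ideal $\phi(I) \mathcal{B}$ is disjoint from the multiplicative set $\phi(\mathcal{A} \setminus I)$.
Enlarge it to a differential ideal $\mathfrak{p}$ which is maximal with this property.
In characteristic zero such an ideal is prime \cite[Chapters I and II]{kaplansky}, and we have $\phi^{-1}(\mathfrak{p}) = I$.
The algebraic closure of the fraction field of $\mathcal{B} / \mathfrak{p}$ then gives a generic immersion, contrary to our assumption.

Therefore we have $\phi(P) = \sum_i \phi(F_i) b_i$ for some $P \notin I$, $F_i \in I$ and $b_i \in \mathcal{B}$.
This identity involves finitely many derivatives of $f$, so it can be evaluated on any immersion of class $C^r$ with $r$ large.
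Its right-hand side vanishes when $f^* G$ is a smooth solution of the Einstein equation.
Finally we clear the denominator of $P$ and take its real or imaginary part.
\end{proof}

From now until Theorem~\ref{thm:main} we assume that we are given a generic immersion with
\begin{equation}
\label{eq:small-codimension}
p \leq s - 1.
\end{equation}
Our goal is to reach a contradiction.

\subsection{Variations}

The usual local formulae of submanifold geometry make sense over $K$.
We write $V := K^n$ and $\langle \cdot, \cdot \rangle := G(f)$.
The normal space $N \subset K^m$ is the orthogonal complement of the vectors $\partial_i f$.
It is non-degenerate of dimension $p$.
The second fundamental form is
\[
\II_{i j} := \pi_N \left( \partial_i \partial_j f + \Gamma^G(\partial_i f, \partial_j f) \right),
\]
where $\pi_N$ is the orthogonal projection onto $N$ and $\Gamma^G$ denotes the Christoffel symbols of $G$ at $f$.
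We define $A: N \to S^2 V^*$ by $A_\nu := \langle \II, \nu \rangle$.

Let $\delta: K \to \Omega$ be the universal derivation of $K$ over $\bbC$.
Thus the $K$-linear functionals on $\Omega$ correspond to the $\bbC$-linear derivations of $K$.
As in \cite{johnson}, we make $\Omega$ into a $\cD$-module by
\[
\partial_i(a \, \delta b) := (\partial_i a) \, \delta b + a \, \delta(\partial_i b).
\]
We consider the following elements of $\Omega$:
\[
h_{i j} := \delta g_{i j}, \quad
\tau_i := \langle \partial_i f, \delta f \rangle.
\]
Since $\delta$ commutes with the $\partial_i$, the first variation formula for the induced metric applies.
With $u = \pi_N(\delta f) \in N \otimes \Omega$ it reads
\begin{equation}
\label{eq:first-variation}
h_{i j} = \nabla_i \tau_j + \nabla_j \tau_i - 2 (A_u)_{i j},
\end{equation}
where $\nabla$ is the Levi-Civita connection of $g$.

\subsection{Plane waves}

Let $\cH \subset \Omega$ be the $\cD$-module generated by the $h_{i j}$, filtered by giving them weight zero.
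The next lemma is the only way in which we use the genericity of the higher derivatives of $g$.

\begin{lemma}
\label{lem:plane-waves}
Let $b^{i j} \in K[\xi]$ satisfy $\sum b^{i j} [h_{i j}] = 0$ in $\gr \cH$.
Then we have $\sum b^{i j}(\xi) H_{i j} = 0$ for all $\xi \in V^*$ and $H \in S^2 V^*$ such that $E(\xi) H = 0$.
\end{lemma}

\begin{proof}
We may assume that the $b^{i j}$ are homogeneous of degree $k$, so that $\sum b^{i j}(\partial) h_{i j} \in \cH_{k - 1}$.
The polynomial $(\xi \cdot x)^k H / k!$ is annihilated by $E(\partial)$.
By Proposition~\ref{prop:jets} it is a vertical tangent vector to $\cE_k$ at the $k$-jet of $g$.

Since this jet is a generic point, the vector defines a derivation from the function field of $\cE_k$ to $K$.
It extends to $K$ because the characteristic is zero.
The corresponding functional on $\Omega$ vanishes on $\cH_{k - 1}$ and sends $\partial^\alpha h_{i j}$ to $\xi^\alpha H_{i j}$ for $|\alpha| = k$.
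Applying it to $\sum b^{i j}(\partial) h_{i j}$ gives the result.
\end{proof}

\section{Polarizations}
\label{sec:polarizations}

In this section we show that, under an injectivity assumption, every polarization comes from a normal vector.
From now on we write $\fq := (Q) \subset K[\xi]$.

\subsection{The symbol of the immersion}

For a non-zero $\zeta \in V^*$ we define
\[
\sigma_\zeta: N \to S^2 (\ker \zeta)^*, \quad
\sigma_\zeta(\nu) := A_\nu|_{\ker \zeta}.
\]
We have $\sigma_\zeta(\nu) = 0$ if and only if $A_\nu = \zeta \odot \eta$ for some $\eta \in V^*$.
The annihilator of the image of $\sigma_\zeta$ is
\[
S_\zeta := \{ C \in S^2(\ker \zeta) : \II(C) = 0 \}.
\]
By \eqref{eq:small-codimension} we have
\begin{equation}
\label{eq:stress-dimension}
\dim S_\zeta = s - \rank \sigma_\zeta \geq 1 + \dim \ker \sigma_\zeta.
\end{equation}
We regard $C \in S_\zeta$ as a symmetric form on $V^*$ with $C(\zeta, \cdot) = 0$.

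\subsection{Lifting the polarizations}

We call $u \in N \otimes \Omega$ \emph{admissible} if it satisfies \eqref{eq:first-variation}.
In this case we denote by $M(u) \subset \Omega$ the $\cD$-module generated by the components of $h$, $u$ and $\tau$.
We filter it by giving them the weights $0$, $0$ and $-1$ respectively.

\begin{proposition}
\label{prop:polarizations}
Let $u$ be admissible and let $N_0 \subset N$ be a subspace.
Suppose that:
\begin{enumerate}
\item the symbol $[u]$ belongs to $N_0 \otimes (\gr M(u))_\fq$ after localization,
\item the map $\sigma_\zeta$ is injective on $N_0$ for general null $\zeta$.
\end{enumerate}
Then we have $T_\zeta \subset \sigma_\zeta(N_0)$ for general null $\zeta$.
\end{proposition}

\begin{proof}
Consider the polynomial family of linear maps
\[
\Phi(\xi): V^* \oplus N_0 \to S^2 V^*, \quad
\Phi(\xi)(\eta, \nu) := \xi \odot \eta - 2 A_\nu.
\]
By (2) it is injective at a general null covector.
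Hence one of its maximal minors is not divisible by $Q$, and $\Phi$ has a left inverse $\Psi$ with entries in $K[\xi]_\fq$.

By (1) and \eqref{eq:first-variation} we have $[h] = \Phi([\tau], [u])$ in $(\gr M(u))_\fq$.
It follows that
\[
([\tau], [u]) = \Psi [h], \quad
(1 - \Phi \Psi) [h] = 0.
\]
The first identity shows that $(\gr \cH)_\fq \to (\gr M(u))_\fq$ is surjective.
By Lemma~\ref{lem:artin-rees} this map is injective, so the second identity already holds in $(\gr \cH)_\fq$.

We multiply it by a suitable polynomial outside $\fq$ and apply Lemma~\ref{lem:plane-waves}.
This gives $H = \Phi(\zeta) \Psi(\zeta) H$ for general null $\zeta$ and all $H \in Z_\zeta$.
Restricting to $\ker \zeta$ and using \eqref{eq:waves} we obtain the result.
\end{proof}

\section{Relations among the variations}
\label{sec:relations}

In this section we differentiate algebraic properties of the second fundamental form.
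This produces linear differential equations of order two for $\delta f$.

\subsection{Construction of the relations}

Let $\Lambda \subset \Omega$ be the $K$-linear span of the components of $\delta f$ and of the $\partial_i \delta f$.

\begin{definition}
The space of \emph{relations} is
\[
\cR := \Big\{ X \in N \otimes S^2 V : \sum_{i, j} \langle X^{i j}, \partial_i \partial_j \delta f \rangle \in \Lambda \Big\}.
\]
\end{definition}

We regard its elements as symmetric forms on $V^*$ with values in $N$.

\begin{proposition}
\label{prop:relations}
The following statements hold.
\begin{enumerate}
\item We have $\ker \sigma_\zeta \otimes S_\zeta \subset \cR$ for general null $\zeta$.
\item If $T_\zeta \subset \sigma_\zeta(N)$ for general null $\zeta$, then $\sigma_\zeta^{-1}(T_\zeta) \otimes S_\zeta \subset \cR$ for general null $\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_1 \subset K$ be the algebraic closure of the field generated over $\bbC$ by $f$ and its first derivatives.
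The forms $g$ and $\langle \cdot, \cdot \rangle$, the space $N$ and the null cone are defined over $K_1$.

On a non-empty open subset of the cone, the spaces in the statement form algebraic vector bundles, and the inclusions are closed conditions.
The points with coordinates in $K_1$ are Zariski dense in the cone.
It therefore suffices to consider such a point $\zeta$, for which $\ker \zeta$ and $T_\zeta$ are also defined over $K_1$.

A functional on $\Omega$ which vanishes on $\Lambda$ corresponds to a derivation $\Delta$ of $K$ which vanishes on $K_1$.
We let it act on components.
Then $\Delta$ preserves $N$ and we have $\Delta \II_{i j} = \pi_N(\Delta \partial_i \partial_j f)$.

Let $\nu \in N$ be such that $\sigma_\zeta(\nu)$ is defined over $K_1$.
Applying $\Delta$ we get
\[
\langle \Delta \II, \nu \rangle|_{\ker \zeta} + \sigma_\zeta(\Delta \nu) = 0.
\]
Pairing with $C \in S_\zeta$ removes the second term and leaves
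\[
\sum_{i, j} C^{i j} \langle \nu, \Delta \partial_i \partial_j f \rangle = 0.
\]
Since $\Delta$ is arbitrary, this means that $\nu \otimes C \in \cR$.

Taking $\sigma_\zeta(\nu) = 0$ proves (1).
Under the assumption of (2), the space $\sigma_\zeta^{-1}(T_\zeta)$ is spanned by $\ker \sigma_\zeta$ together with preimages of a basis of $T_\zeta$ defined over $K_1$.
This proves (2).
\end{proof}

\subsection{Leading order of the normal variation}

Now take $u = \pi_N(\delta f)$ and define
\[
N_1 := \{ \nu \in N : \langle \nu, [u] \rangle = 0 \textrm{ in } (\gr M(u))_\fq \}.
\]
We write $N_1^\perp$ for its orthogonal space in $N$.
It has dimension $p - \dim N_1$, but it need not be a complement of $N_1$.

\begin{corollary}
\label{cor:leading-order}
The space $N_1$ has the following properties.
\begin{enumerate}
\item It contains $\ker \sigma_\zeta$ for general null $\zeta$.
\item If $T_\zeta \subset \sigma_\zeta(N)$ for general null $\zeta$, then $T_\zeta \subset \sigma_\zeta(N_1)$ for general null $\zeta$.
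\item If $\sigma_\zeta$ is injective on $N_1^\perp$ for general null $\zeta$, then $\dim N_1^\perp \geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\delta f = u + \sum g^{i j} \tau_i \, \partial_j f$, and $\tau$ has weight $-1$.
Hence the components of $\delta f$ lie in $M(u)_0$, with symbol $[u]$, and $\Lambda \subset M(u)_1$.
If $\nu \otimes C \in \cR$, then taking symbols in degree two gives
\[
C(\xi, \xi) \langle \nu, [u] \rangle = 0.
\]

By \eqref{eq:stress-dimension} we can choose a non-zero $C \in S_\zeta$.
This form is degenerate, so it is not a multiple of $Q$ and is invertible in $K[\xi]_\fq$.
Then (1) and (2) follow from Proposition~\ref{prop:relations}.

By the definition of $N_1$ we have $[u] \in N_1^\perp \otimes (\gr M(u))_\fq$.
Hence (3) follows from Proposition~\ref{prop:polarizations}, since $\dim T_\zeta \geq 2$.
\end{proof}

\section{Cauchy data}
\label{sec:cauchy}

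In this section we bound the number of relations which involve only the Cauchy data of $\delta f$ along a hypersurface.
The bound expresses that these data must be free enough to induce the Cauchy data of a generic Einstein metric.

\subsection{Data of the metric}

We write $\theta := dx^n$ and $\cD' := K[\partial_1, \ldots, \partial_{n - 1}]$.
The indices $a, b$ run from $1$ to $n - 1$.
We decompose covectors as $\xi = \xi' + z \theta$ with $\xi'_n = 0$.
Note that $Q(\theta) \neq 0$, since the entries of $g$ are algebraically independent over $\bbC$.

Consider the Christoffel symbols
\[
\Gamma_{a b} := \tfrac{1}{2} (\partial_a g_{b n} + \partial_b g_{a n} - \partial_n g_{a b}).
\]

\begin{lemma}
\label{lem:metric-data}
The $\cD'$-module generated by the $h_{i j}$ and the $\delta \Gamma_{a b}$ has rank at least $n^2 - n$.
\end{lemma}

\begin{proof}
Counted up to symmetry, these are $n^2$ elements of $\cH$, of weights $0$ and $1$.
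By Lemma~\ref{lem:independence} it suffices to show that the module of $K[\xi']$-linear relations among their symbols has rank at most $n$.

By Lemma~\ref{lem:plane-waves}, such a relation evaluated at $\xi'$ annihilates every pair $(H, \gamma)$ with
\[
E(\xi' + z \theta) H = 0, \quad
\gamma_{a b} = \tfrac{1}{2} (\xi_a H_{b n} + \xi_b H_{a n} - z H_{a b})
\]
for some $z \in K$.
We show that these pairs span a space of dimension at least $n^2 - n$ for general $\xi'$.

\textit{Diffeomorphisms.}
For $H = (\xi' + z \theta) \odot \eta$ we get $\gamma = \eta_n \, \xi' \otimes \xi'$.
Since $z$ is arbitrary, the span contains
\[
(\xi' \odot \eta + \theta \odot \tilde{\eta}, \ \eta_n \, \xi' \otimes \xi'), \quad
\eta, \tilde{\eta} \in V^*.
\]
Suppose that such a pair vanishes.
The second entry gives $\eta_n = 0$, the components $H_{a b}$ then give $\eta = 0$, and finally $\tilde{\eta} = 0$.
Hence these pairs form a space of dimension $2n$.

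\textit{Waves.}
For general $\xi'$ there are two distinct values $z_\pm$ for which $\xi' + z_\pm \theta$ is null, and $F := \ker \xi' \cap \ker \theta$ is non-degenerate of dimension $n - 2$.
A traceless form $t$ on $F$, extended by zero on $F^\perp$, is annihilated by both $E(\xi' + z_\pm \theta)$.
The corresponding pairs restrict on $F$ to $(t, -z_\pm t / 2)$.
These restrictions span a space of dimension $n(n - 3)$.

The pairs of the first kind restrict to zero on $F$.
Therefore the total dimension is at least $2n + n(n - 3) = n^2 - n$.
\end{proof}

\subsection{Data of the immersion}

For $\theta, \xi \in V^*$ we define
\[
\cR(\theta, \xi) := \{ (X(\xi, \xi), X(\xi, \theta)) : X \in \cR, \ X(\theta, \theta) = 0 \} \subset N \oplus N.
\]

\begin{proposition}
\label{prop:upper-bound}
For every non-zero $\theta \in \bbC^n$ and every $\xi \in V^*$ we have
\[
\dim \cR(\theta, \xi) \leq 2p - n(n - 3) \leq 2n - 2.
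\]
\end{proposition}

\begin{proof}
The varieties $\cE_k$ are invariant under $GL_n(\bbC)$, so we may assume that $\theta = dx^n$.
Adding a multiple of $\theta$ to $\xi$ changes $\cR(\theta, \xi)$ by an automorphism of $N \oplus N$.
Hence we may also assume that $\xi = \xi'$.
Write $\rho := \dim \cR(\theta, \xi)$.

Let $L \subset \Omega$ be the $\cD'$-module generated by the $2m$ components of $\delta f$ and $\partial_n \delta f$.
It is a quotient of the free module of rank $2m$, whose generators we give the weights $0$ and $1$ respectively.

An element $X \in \cR$ with $X^{n n} = 0$ does not involve $\partial_n^2 \delta f$.
Hence it gives an element of weight two in the kernel of this quotient map.
Identifying $K^m$ with its dual, the symbol of this element is the polynomial vector $(X(\xi', \xi'), 2 X(\xi', \theta))$.
Among these symbols there are $\rho$ which are independent at one value of $\xi'$, and therefore independent over $K[\xi']$.
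By Lemma~\ref{lem:independence} we obtain $\rank L \leq 2m - \rho$.

On the other hand we have
\[
g_{i j} = \langle \partial_i f, \partial_j f \rangle, \quad
\Gamma_{a b} = \langle \partial_a \partial_b f + \Gamma^G(\partial_a f, \partial_b f), \partial_n f \rangle.
\]
Hence $L$ contains all $h_{i j}$ and $\delta \Gamma_{a b}$, and Lemma~\ref{lem:metric-data} gives $\rank L \geq n^2 - n$.
It follows that
\[
\rho \leq 2(n + p) - n^2 + n = 2p - n(n - 3).
\]
The second inequality in the statement follows from \eqref{eq:small-codimension}.
\end{proof}

\section{Embedding class}
\label{sec:class}

In this section we complete the proof.
We always have $\ker A \subset \ker \sigma_\zeta$.
For general null $\zeta$ this inclusion is either an equality or strict, and we rule out both possibilities.

\subsection{The non-degenerate case}

We begin with the case of equality.

\begin{lemma}
\label{lem:non-degenerate}
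We cannot have $\ker \sigma_\zeta = \ker A$ for general null $\zeta$.
\end{lemma}

\begin{proof}
Suppose that equality holds, and choose a complement $N_0$ of $\ker A$ in $N$.
Let $u$ be the projection of $\pi_N(\delta f)$ to $N_0 \otimes \Omega$ along $\ker A$.
Then $u$ is admissible and $\sigma_\zeta$ is injective on $N_0$.
By Proposition~\ref{prop:polarizations} we have $T_\zeta \subset \sigma_\zeta(N)$ for general null $\zeta$.

Now Corollary~\ref{cor:leading-order}(2) gives $T_\zeta \subset \sigma_\zeta(N_1)$.
Applying Lemma~\ref{lem:many-polarizations} to the space $A(N_1)$ we get $\dim N_1 \geq s - 1 \geq p$.
Hence $N_1^\perp = 0$, which contradicts Corollary~\ref{cor:leading-order}(3).
\end{proof}

\subsection{The degenerate case}

We now know that the inclusion is strict for general null $\zeta$.
Choose a non-empty open subset $U$ of the null cone on which $\sigma_\zeta$ has constant rank, and on which the inclusions of Proposition~\ref{prop:relations}(1) and Corollary~\ref{cor:leading-order}(1) hold.
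After shrinking $U$, we can find regular maps $\kappa: U \to N$ and $\eta: U \to V^*$ such that
\[
A_{\kappa(\zeta)} = \zeta \odot \eta(\zeta) \neq 0.
\]
By Lemma~\ref{lem:products}, for any irreducible locally closed subset $Y \subset U$ we have
\begin{equation}
\label{eq:span-bound}
\dim \operatorname{span} \kappa(Y) \geq \dim \operatorname{span} A(\kappa(Y)) \geq \dim \operatorname{span} Y.
\end{equation}

\begin{lemma}
\label{lem:dimension-four}
The degenerate case does not occur for $n = 4$.
\end{lemma}

\begin{proof}
Here $p \leq 5$.
The space $N_1$ contains $\ker A$ and $\kappa(U)$, so \eqref{eq:span-bound} gives $\dim N_1 \geq 4 + \dim \ker A$.
Hence either $N_1^\perp = 0$, or $N_1^\perp$ is a line and $\ker A = 0$.

A non-zero symmetric form vanishes on at most two hyperplanes.
So in both cases $\sigma_\zeta$ is injective on $N_1^\perp$ for general null $\zeta$.
This contradicts Corollary~\ref{cor:leading-order}(3).
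\end{proof}

In higher dimensions we use the bound from Section~\ref{sec:cauchy}.

\begin{lemma}
\label{lem:higher-dimensions}
The degenerate case does not occur for $n \geq 5$.
\end{lemma}

\begin{proof}
\textit{A family of relations.}
By \eqref{eq:stress-dimension} we have $\dim S_\zeta \geq 2$.
After shrinking $U$, we choose regular sections $C_1, C_2$ of the bundle $S_\zeta$ which are everywhere independent.
For $\theta \in \bbC^n$ we define
\[
C_\zeta := C_2(\theta, \theta) C_1 - C_1(\theta, \theta) C_2 \in S_\zeta.
\]
Then $C_\zeta(\theta, \theta) = 0$, and $\kappa(\zeta) \otimes C_\zeta \in \cR$ by Proposition~\ref{prop:relations}(1).

Fix $\zeta_0 \in U$.
Up to the factor $C_2(\theta, \theta)^2 / 2$, the linear form $C_{\zeta_0}(\theta, \cdot)$ is the differential at $\theta$ of the non-constant rational function $C_1(\xi, \xi) / C_2(\xi, \xi)$.
Since $\bbC^n$ is Zariski dense in $V^*$, we can fix $\theta \in \bbC^n$ with $C_{\zeta_0}(\theta, \cdot) \neq 0$.
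We shrink $U$ around $\zeta_0$ so that $C_\zeta \neq 0$ on $U$.

\textit{A non-constant ratio.}
Consider the rational functions
\[
r_\zeta(\xi) := \frac{C_\zeta(\xi, \theta)}{C_\zeta(\xi, \xi)}.
\]
Since $C_\zeta(\zeta, \cdot) = 0$, the function $r_\zeta$ is invariant under translation by multiples of $\zeta$.

Suppose that $r_\zeta = r_{\zeta_0}$ for all $\zeta \in U$.
As $U$ spans $V^*$, the function $r_{\zeta_0}$ is then constant.
This is impossible, because it is non-zero and homogeneous of degree $-1$.
Hence we can fix $\xi \in V^*$ and shrink $U$ so that $r(\zeta) := r_\zeta(\xi)$ is a non-constant regular function on $U$, with $C_\zeta(\xi, \xi) \neq 0$.
We then have
\[
(\kappa(\zeta), r(\zeta) \kappa(\zeta)) \in \cR(\theta, \xi), \quad \zeta \in U.
\]

\textit{The count.}
Let $c$ be a value of $r$, and let $Y$ be an irreducible component of $r^{-1}(c)$.
It has dimension $n - 2$.
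If its linear span had dimension $n - 2$, then this span would be the closure of $Y$ and would lie in the null cone.
This is impossible, since $n - 2 > n/2$.
Hence $\dim \operatorname{span} Y \geq n - 1$.

Consider the linear map $\cR(\theta, \xi) \to N$ given by $(v, w) \mapsto w - c v$.
Its kernel contains $(\kappa(\zeta), c \kappa(\zeta))$ for all $\zeta \in Y$, so by \eqref{eq:span-bound} it has dimension at least $n - 1$.
Its image contains $\kappa(\zeta)$ for all $\zeta$ in the non-empty open set where $r \neq c$, so it has dimension at least $n$.
Therefore
\[
\dim \cR(\theta, \xi) \geq 2n - 1,
\]
which contradicts Proposition~\ref{prop:upper-bound}.
\end{proof}

\subsection{Main results}

We can now prove the theorems stated in the introduction.

\begin{theorem}
\label{thm:main}
Let $n \geq 4$ and $\lambda \in \bbR$, and let $G$ be a rational metric of any signature and of dimension $m < n(n + 1)/2$.
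Then there are integers $k, r$ and a real polynomial $P$, not identically zero on $\cE_k$, with the following property.
If $g$ is a smooth solution of $\Ric(g) = \lambda g$ near $x \in \bbR^n$ and $P(j^k_x g) \neq 0$, then no neighbourhood of $x$ has an isometric immersion of class $C^r$ into $G$.
\end{theorem}

\begin{proof}
The assumption on $m$ is \eqref{eq:small-codimension}.
By Lemmas~\ref{lem:non-degenerate}, \ref{lem:dimension-four} and~\ref{lem:higher-dimensions} there is no generic immersion.
The result follows from Proposition~\ref{prop:reduction}.
\end{proof}

\begin{corollary}
\label{cor:class}
Fix $n \geq 4$, a signature and $\lambda \in \bbR$.
There is an integer $k$ and a dense open subset of the real Einstein $k$-jets of this signature with the following properties.
Each of these jets is the jet of an analytic solution of $\Ric(g) = \lambda g$, and the germ of every such solution has embedding class $n(n - 1)/2$.
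\end{corollary}

\begin{proof}
There are finitely many flat spaces of dimension less than $n(n + 1)/2$, one for each dimension and signature.
Let $P$ be the product of the corresponding polynomials from Theorem~\ref{thm:main}, with a common value of $k$.
By Proposition~\ref{prop:jets} it does not vanish identically on $\cE_k$.
Hence it is non-zero on a dense open subset of the real jets of any signature.

As recalled in Section~\ref{sec:preliminaries}, these jets are realized by analytic solutions.
Their class is at least $n(n - 1)/2$ by Theorem~\ref{thm:main}, and at most $n(n - 1)/2$ by the theorem of Janet, Cartan and Friedman.
\end{proof}

Taking $n = 4$, $\lambda = 0$ and Lorentzian signature gives vacuum spacetimes of embedding class six.

\begin{remark}
For a metric as in Corollary~\ref{cor:class}, the function $x \mapsto P(j^k_x g)$ is analytic.
It is therefore non-zero on a dense subset of a connected coordinate neighbourhood, and no open part of this neighbourhood has smaller class.
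\end{remark}

\subsection{Discussion of the assumptions}

The restriction $n \geq 4$ is needed.
An Einstein metric of dimension three has constant curvature, and hence class at most one.

The example \eqref{eq:light-cone} shows the role of the signature in the argument.
There the variations of the metric, up to diffeomorphism, are multiples of $g$, and they are produced by a single null normal direction.
This direction is orthogonal to itself, so relations like those of Proposition~\ref{prop:relations} do not exclude it.
For Einstein metrics in the non-degenerate case, Lemma~\ref{lem:many-polarizations} shows that the polarizations need the entire normal space.

Our proof does not provide the polynomial $P$ or the integers $k$ and $r$.
In particular, it does not determine the class of a given exact solution such as the Kerr metric.

\appendix

\section{Formal integrability}
\label{sec:jets}

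In this appendix we prove Proposition~\ref{prop:jets}.
The case $k = 1$ is clear, so let $k \geq 2$.

Represent a point of $\cE_{k - 1}$ by a polynomial metric $g$ of degree at most $k - 1$.
Then we have
\[
\Ric(g) - \lambda g = R + O(|x|^{k - 1}),
\]
where $R$ is homogeneous of degree $k - 2$.
The lowest order part of the contracted Bianchi identity gives $\beta(\partial) R = 0$.
Adding to $g$ a homogeneous tensor $H$ of degree $k$ replaces $R$ by $R + E(\partial) H$.
Hence we need to solve $E(\partial) H = -R$.

Write $\Box := Q(\partial)$.
This operator is surjective on polynomials, so we can choose $H$ with $\Box H = 2R$.
Then $\beta(\partial) H$ is annihilated by $\Box$.

We claim that $\beta(\partial)$ maps the $\Box$-harmonic tensors of degree $k$ onto the $\Box$-harmonic covectors of degree $k - 1$.
Up to a factor, the dual map is
\[
\eta \mapsto \xi \odot \eta - g^{-1}(\xi, \eta) g,
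\]
where $g = g(0)$ and $\eta$ has coefficients in the domain $\bbC[\xi] / (Q)$.
It is injective, because $\xi \odot \eta$ has rank at most two while $g$ has rank $n$.
This proves the claim.

We can therefore subtract a harmonic tensor from $H$ to arrange that $\beta(\partial) H = 0$.
Then $E(\partial) H = -\Box H / 2 = -R$, as required.

Finally, the rank of $E(\partial)$ in degree $k$ does not depend on $g(0)$, since all non-degenerate complex forms are equivalent.
Thus $\cE_k$ is defined over $\cE_{k - 1}$ by a solvable linear system of constant rank with real coefficients, and so it is an affine bundle defined over $\bbR$.

\section{Spaces of quadratic forms}
\label{sec:linear-algebra}

In this appendix we prove the two dimension estimates used in Section~\ref{sec:class}.
The ground field is algebraically closed of characteristic zero.
The first proof uses the constant rank argument familiar from Moore's work on flat bilinear forms \cite{moore}.

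\begin{lemma}
\label{lem:many-polarizations}
Let $W \subset S^2 V^*$ be a subspace whose restriction to $\ker \zeta$ contains $T_\zeta$ for general null $\zeta$.
Then $\dim W \geq s - 1$.
\end{lemma}

\begin{proof}
We identify $V$ with $V^*$, and symmetric forms with self-adjoint endomorphisms.
Write $\bar{w} := w - \frac{1}{2} (\tr w) \mathrm{id}$, so that $\beta(\zeta) w = \bar{w} \zeta$.
Let $B_\zeta$ be the image of $\beta(\zeta): W \to V$.
By \eqref{eq:waves} the kernel $W \cap Z_\zeta$ of this map restricts onto $T_\zeta$.
Since $s - 1 = n(n - 3)/2 + (n - 1)$, it suffices to show that $\dim B_\zeta \geq n - 1$.

Near a general null $\zeta$ the map has constant rank.
Hence any $w \in W \cap Z_\zeta$ extends to a local section of its kernel along the cone.
The tangent space of the cone is $\zeta^\perp$, and differentiating $\bar{w} \zeta = 0$ gives
\[
\bar{w} x \in B_\zeta, \quad x \in \zeta^\perp.
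\]
These vectors lie in $\zeta^\perp$, since $\bar{w}$ is self-adjoint and annihilates $\zeta$.

On $\zeta^\perp / \langle \zeta \rangle$ the map $\bar{w}$ is the sum of a scalar and the traceless self-adjoint map corresponding to $w|_{\zeta^\perp} \in T_\zeta$.
A non-zero vector of this quotient which is orthogonal to all the $\bar{w} x$ would therefore be a common eigenvector of all traceless self-adjoint maps.
There is no such vector, as $n - 2 \geq 2$.
Hence $\dim (B_\zeta \cap \zeta^\perp) \geq n - 2$.

Finally $B_\zeta$ is not contained in $\zeta^\perp$.
Otherwise every $w \in W$ would vanish on the null cone and be a multiple of $g$, while $\dim W \geq \dim T_\zeta \geq 2$.
Therefore $\dim B_\zeta \geq n - 1$.
\end{proof}

\begin{remark}
The bound is attained by the traceless forms which annihilate a fixed non-zero vector.
For a null vector and $n = 4$ these are the conditions of the radiation gauge, studied in \cite{psw}.
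\end{remark}

\begin{lemma}
\label{lem:products}
Let $Y \subset V^* \setminus \{0\}$ be an irreducible locally closed subset, and let $\eta: Y \to V^* \setminus \{0\}$ be a regular map.
Then the forms $\zeta \odot \eta(\zeta)$ with $\zeta \in Y$ span a space of dimension at least $\dim \operatorname{span} Y$.
\end{lemma}

\begin{proof}
Let $l := \dim \operatorname{span} Y$.
For $(\zeta_1, \ldots, \zeta_l) \in Y^l$ write $\eta_i := \eta(\zeta_i)$.
For each $i$ consider the following open condition: the $\zeta_j$ with $j \neq i$ are independent, and their span contains neither $\zeta_i$ nor $\eta_i$.

This condition can be satisfied.
Indeed, fix $\zeta_i$ and choose the others one at a time.
At each step we need to avoid two subspaces of dimension at most $l - 1$, which is possible because $Y$ is irreducible.
Since $Y^l$ is irreducible, some tuple satisfies all $l$ conditions.

For this tuple, suppose that $\sum_j c_j \, \zeta_j \odot \eta_j = 0$.
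We restrict this relation to the common kernel of the $\zeta_j$ with $j \neq i$.
Only the $i$-th term remains, and both $\zeta_i$ and $\eta_i$ are non-zero on this subspace.
Hence $c_i = 0$ for all $i$.
\end{proof}

\end{document}
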